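\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Id{\operatorname{Id}}
\def\vol{\operatorname{vol}}
\def\bt{\mathbf{t}}
\def\m{\mathbf{m}}
\def\bL{\mathbf{L}}
\def\qed{\hfill$\square$\medskip}
\newcommand{\rf}[1]{(\ref{#1})}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Recognition and enumeration of Parikh matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that Parikh matrices exhaust the integer points of the totally positive cone outside a thin boundary layer, find their asymptotic number over every alphabet, and prove that for three or more letters their recognition is NP-complete under randomized reductions.
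\end{abstract}

\begin{center}{\it Keywords}: Parikh matrix, total positivity, Lusztig coordinates\end{center}

\section{Introduction}
{\bf 1}. This paper deals with two questions on Parikh matrices: which integer matrices occur, and how many of them there are.

The Parikh matrix of a word $w$ in the letters $a_1,\ldots,a_k$ was introduced by A.~Mateescu, A.~Salomaa, K.~Salomaa and S.~Yu \cite{MSSY}. It is the upper unitriangular matrix $\Psi(w)$ of size $k+1$ whose entry $(i,j+1)$ counts the occurrences of $a_ia_{i+1}\cdots a_j$ in $w$ as a scattered subword. The problem of describing the image of $\Psi$ goes back to the first papers on the subject \cite{MSSY,MS}. Much of the later work concerns the fibers of $\Psi$, see \cite{R,MT}.

A.~Mateescu, A.~Salomaa and S.~Yu \cite{MSY} found a necessary condition: all minors of a Parikh matrix are nonnegative. For two letters this condition is sufficient, see \cite{MS,APT}, and the words of length $n$ give exactly $(n^3+5n+6)/6$ matrices, see \cite{RS}. For the related 2-binomial equivalence, M.~Lejeune, M.~Rigo and M.~Rosenfeld \cite{LRR} determined the number of classes up to constant factors. For Parikh matrices over three or more letters we know of no earlier result which gives the proportion of totally nonnegative integer matrices that occur, their asymptotic number, or the complexity of recognizing them.

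We answer these three questions. The proportion tends to one, and the number is given asymptotically by a product formula. An exact criterion, on the other hand, cannot be checked in polynomial time unless ${\rm NP}={\rm ZPP}$.

The first two results rest on Lusztig coordinates \cite{L,BFZ}. They present a totally positive matrix as the Parikh matrix of a word with real exponents. We round the exponents and absorb the error into a short auxiliary word. The outcome is an analogue of A.~Khovanskii's theorem on commutative semigroups \cite{Kh} and of P.~Pansu's theorem on nilpotent groups \cite{P}. In the same coordinates the Haar measure has a monomial density \cite{GLO,KK}, so the leading constant reduces to gamma integrals. The third result combines a pigeonhole argument of F.~Eisenbrand and G.~Shmonin \cite{ES} with the observation that words containing just two copies of $a_2$ encode factorizations of integers.

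Two points remain open. We do not know the true width of the boundary layer, see Appendix \ref{appC}, and we do not know how to make the reduction deterministic.
\bigskip

{\bf 2}. Fix $k\geq 2$. All implied constants depend only on $k$. Let $U$ be the group of real upper unitriangular matrices of size $k+1$, and $U(\Z)$ its subgroup of integer matrices. For $X\in U$ put $m_i(X)=X_{i,i+1}$ and $\m(X)=(m_1,\ldots,m_k)$. If all $m_i$ are positive, set
$$\mu=\min_i m_i,\qquad \bar X_{i,j}=\frac{X_{i,j}}{m_im_{i+1}\cdots m_{j-1}}\quad (i\leq j).$$
Let $\Delta_p$, $1\leq p\leq k$, be the minor of order $p$ in the upper right corner. A block of a word is a maximal run of equal letters.
\smallskip

{\bf Theorem \ref{t1}} {\em There is a constant $C=C(k)$ with the following property. Let $X\in U(\Z)$ have nonnegative minors, let $\mu\geq1$, and suppose that
$$\Delta_p(\bar X)\geq C\mu^{-1/k},\qquad p=1,\ldots,k.$$
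Then $X$ is the Parikh matrix of a word with at most $C$ blocks.}
\bigskip

Let $P(\m)$ be the number of Parikh matrices with $\m(X)=\m$, and $P_k(n)$ the number of Parikh matrices of words of length $n$. Put
\begin{equation}\label{I1}
d_j=j(k+1-j),\qquad D=\sum_{j=1}^k d_j=\binom{k+2}{3},\qquad c_k=\prod_{j=1}^{k}\big((k-j)!\big)^{j}.
\end{equation}

{\bf Theorem \ref{t2}} {\em Uniformly in positive integers $m_1,\ldots,m_k$ and $n$,}
\begin{align*}
P(\m)&=c_k\prod_{j=1}^k\frac{m_j^{d_j-1}}{(d_j-1)!}\,\Big(1+O(\mu^{-1/k})\Big),\\
P_k(n)&=c_k\,\frac{n^{D-1}}{(D-1)!}\,\Big(1+O(n^{-1/k})\Big).
\end{align*}

Here no relation between the sizes of the $m_j$ is assumed.
\bigskip

The recognition problem asks whether a matrix $X\in U(\Z)$, with entries written in binary, is a Parikh matrix.
\smallskip

{\bf Theorem \ref{t3}} {\em {\em a)} The Parikh matrix of a word of length $n$ is also the Parikh matrix of a word with at most $2kD\log_2(n+1)$ blocks.

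{\em b)} For every fixed $k\geq3$ the recognition problem is NP-complete under zero-error randomized reductions.

{\em c)} For $k\geq3$ the set of Parikh matrices is not a finite Boolean combination of sets $\{f\geq0\}$ and $\{f\equiv0\bmod c\}$, where $f$ is an integer polynomial in the entries.}

\section{Generalities}
\subsection{Parikh matrices and the positive cone}
Let $e_{i,j}$ be the matrix units and $x_i(t)=\Id+te_{i,i+1}$. The map $\Psi$ is the homomorphism of monoids with $\Psi(a_i)=x_i(1)$. Each $m_i:U\to\R$ is a homomorphism, and $m_i(\Psi(w))$ is the number of letters $a_i$ in $w$. We write $\|Y\|$ for the largest absolute value of an entry of $Y$.

For a vector $\bL\in\R_{>0}^k$ define
$$\big(Y^{[\bL]}\big)_{i,j}=\frac{Y_{i,j}}{L_i\cdots L_{j-1}}\qquad(i\leq j).$$
This is conjugation by a positive diagonal matrix. It sends $x_i(t)$ to $x_i(t/L_i)$, and $\bar X=X^{[\m(X)]}$.

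Let $U_{\geq0}\subset U$ be the monoid of matrices with nonnegative minors. It contains all Parikh matrices. For $\bt=(t_{p,j})_{1\leq p\leq j\leq k}$ put
\begin{equation}\label{G1}
X(\bt)=A_kA_{k-1}\cdots A_1,\qquad A_p=x_p(t_{p,p})\,x_{p+1}(t_{p,p+1})\cdots x_k(t_{p,k}).
\end{equation}
Let $U_{>0}$ be the set of matrices $X(\bt)$ with all $t_{p,j}>0$. We use the classical theorem that $U_{\geq0}$ is the closure of $U_{>0}$, see \cite{L,BFZ}. Since
\begin{equation}\label{G2}
m_j(X(\bt))=t_{1,j}+\ldots+t_{j,j},
\end{equation}
the coordinates stay bounded along a convergent sequence in $U_{>0}$. Hence every $X\in U_{\geq0}$ equals $X(\bt)$ for some $\bt\geq0$. Expanding the product \rf{G1}, we get
\begin{equation}\label{G3}
0\leq X_{i,j}\leq m_i(X)\cdots m_{j-1}(X),\qquad X\in U_{\geq0},\quad i<j.
\end{equation}

\subsection{Minors and the Haar measure}
The two lemmas of this subsection are known. For the first see \cite{BFZ}. For the measure see \cite[Proposition 2.1]{GLO} and \cite[Lemma 2.2]{KK}; the factorization \rf{G1} is the one used for $GL(n)$ in \cite{KK}. We include proofs because we need the exact normalization.

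For $1\leq p\leq i\leq k$ let $\Delta_{p,i}$ be the minor with rows $1,\ldots,p$ and columns $i-p+2,\ldots,i+1$. Thus $\Delta_p=\Delta_{p,k}$. Put $\Delta_{0,i}=1$.

\begin{lemma}\label{l1} We have
$\displaystyle\ \Delta_{p,i}(X(\bt))=\prod_{r=1}^p\ \prod_{j=r}^{i-p+r}t_{r,j}$.
\end{lemma}
{\bf Proof}. By the Cauchy--Binet formula the minor is a sum over the motions of $p$ particles. They start at the sites $1,\ldots,p$, and each has to advance by $s=i-p+1$. At a factor $x_j(t)$ a particle at $j$ may jump to $j+1$, with weight $t$, if that site is empty.

The first particle cannot move before $A_1$, so it jumps at each of the first $s$ factors of $A_1$. No other particle moves at these factors. Hence at the start of $A_1$ the others are beyond the site $s+1$, which means that they are in their final positions. Now repeat the argument for $A_k\cdots A_2$ and the remaining particles. \qed

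In particular $t_{r,j}$ enters $\Delta_p$ exactly when $r\leq p\leq k+r-j$. Therefore
\begin{equation}\label{G4}
\Delta_1\cdots\Delta_k=\prod_{r\leq j}t_{r,j}^{\,k+1-j}.
\end{equation}

\begin{lemma}\label{l2}
{\em a)} The set $U_{>0}$ is the open subset of $U$ on which all $\Delta_{p,i}$ are positive, and $\bt\mapsto X(\bt)$ is a diffeomorphism of the positive orthant onto it. Moreover,
\begin{equation}\label{G5}
\prod_{i<j}dX_{i,j}=\prod_{r\leq j}t_{r,j}^{\,k-j}\,dt_{r,j}.
\end{equation}
{\em b)} A path in $U$ which starts in $U_{\geq0}$, and along which $\Delta_1\cdots\Delta_k\neq0$, lies in $U_{>0}$.
\end{lemma}
{\bf Proof}. Order the pairs $(p,i)$ lexicographically. The minor $\Delta_{p,i}$ equals $X_{p,i+1}\Delta_{p-1,i-1}$ plus a polynomial in earlier entries. By Lemma \ref{l1} it also equals $t_{p,i}$ times a monomial in earlier coordinates. Both changes of variables are triangular and invertible on the sets in question. This gives the first statement and the relation
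$$\prod_{i<j}dX_{i,j}=\prod_{p\leq i}\frac{d\Delta_{p,i}}{\Delta_{p-1,i-1}}
=\Delta_1\cdots\Delta_k\prod_{p\leq i}\frac{d\Delta_{p,i}}{\Delta_{p,i}}
=\Delta_1\cdots\Delta_k\prod_{p\leq i}\frac{dt_{p,i}}{t_{p,i}}.$$
Now \rf{G5} follows from \rf{G4}.

By \rf{G4} the sets $U_{>0}$ and $U_{\geq0}$ have the same intersection with $\{\Delta_1\cdots\Delta_k\neq0\}$. This intersection is therefore open and closed there, which proves b). \qed

\subsection{Volumes of slices}
For $\m\in\R^k_{>0}$ let $\Omega(\m)$ be the set of $X\in U_{\geq0}$ with $\m(X)=\m$. We regard it as a subset of the space with coordinates $X_{i,j}$, $j-i\geq2$. Let $\Omega_\eta(\m)$ be its part on which $\Delta_p(\bar X)\geq\eta$ for all $p$. In the notation \rf{I1} put
$$V(\m)=c_k\prod_{j=1}^k\frac{m_j^{d_j-1}}{(d_j-1)!}.$$

\begin{proposition}\label{p1} We have $\vol\Omega(\m)=V(\m)$ and, for $\eta>0$,
$$\vol\Omega_\eta(\m)=V(\m)\big(1+O(\eta)\big).$$
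\end{proposition}
{\bf Proof}. By \rf{G2}, the slice is parametrized, up to a null set, by a product of $k$ simplices, one for each letter. By \rf{G5} its volume is the product over $j$ of the Dirichlet integrals
\begin{equation}\label{G6}
\int\limits_{t_1+\ldots+t_j=m_j}(t_1\cdots t_j)^{k-j}\,dt_1\cdots dt_{j-1}
=\frac{\Gamma(k+1-j)^j}{\Gamma(d_j)}\,m_j^{d_j-1}.
\end{equation}

For the second statement we may rescale to $\m=(1,\ldots,1)$. By Lemma \ref{l1}, $\Delta_p=t_{p,k}M$, where $M$ is a product of distinct coordinates $t_{r,j}$ with $j<k$. The last simplex has positive dimension and carries the uniform measure. For fixed $M$, its part $t_{p,k}<\eta/M$ has measure $O(\eta/M)$. The monomial $M$ divides the density in \rf{G5}, so integration over the other simplices gives $O(\eta)$. \qed

\section{Integer points of the cone}
\subsection{A sufficient condition}
\begin{theorem}\label{t1} There is a constant $C=C(k)$ such that every $X\in U(\Z)\cap U_{\geq0}$ with $\mu\geq1$ and
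\begin{equation}\label{S1}
\Delta_p(\bar X)\geq C\mu^{-1/k},\qquad p=1,\ldots,k,
\end{equation}
is the Parikh matrix of a word with at most $C$ blocks.
\end{theorem}

\noindent{\bf Remark}. The proof is constructive. For fixed $k$ it produces the lengths of the blocks in time polynomial in the binary size of $X$.
\medskip

The proof requires a short word whose Parikh matrix can be altered by an arbitrary small integer matrix. We first alter one entry.

\begin{lemma}\label{l3} Let $i\leq j$ and let $L_i,\ldots,L_j$ be positive integers. There are words $W(n)$ in the letters $a_i,\ldots,a_j$, indexed by the integers $|n|\leq L_i\cdots L_j$, such that
$$\Psi(W(n))=\Psi(W(0))\,(\Id+ne_{i,j+1}).$$
Each $W(n)$ has $O(1)$ blocks and contains $O(L_p)$ letters $a_p$.
\end{lemma}
These words are constructed in Appendix \ref{appA}.

\begin{proposition}\label{p2} For every vector $\bL$ of positive integers there is a Parikh matrix $G$ with $m_i(G)=O(L_i)$ and with the following property. If $H\in U(\Z)$ and $\|H^{[\bL]}\|\leq1$, then $GH$ is the Parikh matrix of a word with $O(1)$ blocks.
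\end{proposition}
{\bf Proof}. List the positions above the diagonal as $\gamma_1,\ldots,\gamma_\nu$, in order of nondecreasing distance from the diagonal. Let $U_r$ be the normal subgroup of matrices whose entries at $\gamma_1,\ldots,\gamma_r$ vanish. The entry at $\gamma_r$ defines a homomorphism $U_{r-1}\to\R$ with kernel $U_r$, and this homomorphism is invariant under conjugation by $U$.

We construct by induction on $r$ a Parikh matrix $G_r$, independent of $H$, with $m_i(G_r)=O(L_i)$, and a word $w_r$ with $O(1)$ blocks, such that
$$H_r:=H\,\Psi(w_r)^{-1}G_r\in U_r,\qquad \|H_r^{[\bL]}\|\leq K_r.$$
Here $K_r$ is a positive integer depending only on $k$. For $r=0$ take $G_0=\Id$, the empty word and $K_0=1$.

Let $\gamma_r=(i,j+1)$ and let $n$ be the entry of $H_{r-1}$ at this position. It is an integer, and $|n|\leq K_{r-1}L_i\cdots L_j$. Apply Lemma \ref{l3} to the numbers $K_{r-1}L_p$ and put
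$$w_r=W(n)\,w_{r-1},\qquad G_r=\Psi(W(0))\,G_{r-1}.$$
The matrix $G_r$ does not depend on $H$, and
$$H_r=H_{r-1}\cdot G_{r-1}^{-1}(\Id-ne_{i,j+1})\,G_{r-1}\in U_r.$$
After the automorphism $Y\mapsto Y^{[\bL]}$ all factors on the right have entries $O(1)$, by \rf{G3} and the induction hypothesis. This gives $K_r$.

At the last step $H_\nu=\Id$, that is, $\Psi(w_\nu)=G_\nu H$. \qed

\subsection{Rounding the coordinates}
{\bf Proof} of Theorem \ref{t1}. Choose $B\geq1$ so that $m_i(G)\leq BL_i$ in Proposition \ref{p2}. Choose a positive integer $A$ so that
\begin{equation}\label{S2}
\|g^{-1}X(\bt')^{-1}X(\bt)\,g-\Id\|\leq A\max_{p,j}|t_{p,j}-t'_{p,j}|
\end{equation}
whenever the entries of $g\in U$ and the coordinates of $\bt,\bt'$ lie in $[0,1]$. This is possible because the matrix on the left is polynomial in $g,\bt,\bt'$ and vanishes for $\bt=\bt'$. Both constants depend only on $k$.

Let $\m=\m(X)$. Put
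$$\rho=(A/\mu)^{1/k},\qquad L_i=\lceil\rho m_i\rceil.$$
Since $\rho m_i\geq\mu^{1-1/k}\geq1$, we have $L_i\leq2\rho m_i$. Lemma \ref{l1} and \rf{G2} give $\Delta_p(\bar X)\leq1$. So \rf{S1} implies $2B\rho\leq1$, provided that $C\geq2BA^{1/k}$.

Let $G$ be the matrix of Proposition \ref{p2} for this $\bL$, and let $Y=XG^{-1}$. By \rf{G3} the entries of $G^{[\m]}$ above the diagonal lie in $[0,2B\rho]$, and the entries of $\bar X$ lie in $[0,1]$. Hence
$$\|Y^{[\m]}-\bar X\|=O(\mu^{-1/k}),$$
with a constant independent of $C$. If $C$ is large, \rf{S1} shows that no $\Delta_p$ vanishes on the segment from $\bar X$ to $Y^{[\m]}$. By Lemma \ref{l2} b), $Y=X(\bt)$ with $\bt>0$. By \rf{G2}, $t_{p,j}\leq m_j(Y)\leq m_j$.

Put $t'_{p,j}=\lfloor t_{p,j}\rfloor$ and $Z=X(\bt')$. Then $Z$ is the Parikh matrix of a word with at most $k(k+1)/2$ blocks. Consider the integer matrix
$$H=G^{-1}Z^{-1}X=G^{-1}X(\bt')^{-1}X(\bt)\,G.$$
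The rescaled coordinates $t_{p,j}/m_j$ and $t'_{p,j}/m_j$ lie in $[0,1]$ and differ by at most $1/\mu$. So \rf{S2} gives $\|H^{[\m]}-\Id\|\leq A/\mu=\rho^k$. As $\rho\leq1$, it follows that
$$|H_{i,j}|\leq\rho^{\,j-i}m_i\cdots m_{j-1}\leq L_i\cdots L_{j-1},\qquad i<j.$$
By Proposition \ref{p2}, $GH$ is the Parikh matrix of a word with $O(1)$ blocks. The same is then true of $X=Z\cdot GH$. \qed

\section{The number of Parikh matrices}
\begin{theorem}\label{t2} Uniformly in positive integers $m_1,\ldots,m_k$ and $n$,
$$P(\m)=V(\m)\big(1+O(\mu^{-1/k})\big),\qquad
P_k(n)=c_k\,\frac{n^{D-1}}{(D-1)!}\big(1+O(n^{-1/k})\big).$$
\end{theorem}
{\bf Proof}. Put $\eta=C\mu^{-1/k}$. Every Parikh matrix with $\m(X)=\m$ is an integer point of $\Omega(\m)$. By Theorem \ref{t1}, every integer point of $\Omega_\eta(\m)$ is a Parikh matrix.

We use Davenport's theorem \cite{D}. For a compact set given by a bounded number of polynomial inequalities of bounded degree, the number of integer points differs from the volume by $O(1+v)$. Here $v$ is the largest volume of a projection of the set onto a proper coordinate subspace.

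By \rf{G3} both of our sets lie in a box with sides $m_i\cdots m_{j-1}\geq\mu^2$, $j-i\geq2$. The volume of this box is $\prod_jm_j^{d_j-1}=O(V(\m))$. So the error in Davenport's theorem is $O(\mu^{-2}V(\m))$, and Proposition \ref{p1} gives the first formula.

Now sum over the vectors $\m$ with $m_1+\ldots+m_k=n$. There are $O(n^{k-2})$ vectors with a zero component, and each contributes $O(n^{D-k})$ by \rf{G3}. There are $O(n^{k-1})$ other vectors. For each of them $\mu^{-1/k}V(\m)=O(n^{D-k-1/k})$, because all $d_j\geq2$. Finally,
$$\frac{m^{d-1}}{(d-1)!}=\binom{m+d-1}{d-1}+O\big((m+1)^{d-2}\big),$$
and Vandermonde's convolution yields
$$\sum_{\m}V(\m)=c_k\binom{n+D-1}{D-1}+O(n^{D-2}).$$
This proves the second formula. \qed

The same argument describes a typical Parikh matrix.

\begin{corollary} Let $\mu\to\infty$.

{\em a)} Among the matrices $X\in U(\Z)\cap U_{\geq0}$ with $\m(X)=\m$, the proportion of Parikh matrices is $1-O(\mu^{-1/k})$.

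{\em b)} For $s>0$, the mean of $(\bar X_{1,k+1})^s$ over the Parikh matrices with $\m(X)=\m$ tends to
$$\prod_{j=1}^k\frac{\Gamma(k+1-j+s)\,\Gamma(d_j)}{\Gamma(k+1-j)\,\Gamma(d_j+s)}.$$
\end{corollary}
{\bf Proof}. Part a) was obtained above. In view of a), the mean in b) differs by $o(1)$ from a normalized Riemann sum over the Jordan measurable set $\Omega(1,\ldots,1)$. On this set $X_{1,k+1}=t_{1,1}\cdots t_{1,k}$. It remains to insert the factor $t_1^s$ into each Dirichlet integral \rf{G6}. \qed

\section{The recognition problem}
\begin{theorem}\label{t3}
{\em a)} The Parikh matrix of a word of length $n$ is also the Parikh matrix of a word with at most $2kD\log_2(n+1)$ blocks.

{\em b)} For every fixed $k\geq3$ the recognition problem is NP-complete under zero-error randomized reductions.

{\em c)} For $k\geq3$ the set of Parikh matrices is not a finite Boolean combination of sets $\{f\geq0\}$ and $\{f\equiv0\bmod c\}$, where $f$ is an integer polynomial in the entries.
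\end{theorem}

\noindent{\bf Remark}. The reduction in b) always returns an equivalent instance and runs in expected polynomial time. A polynomial time criterion for $4\times4$ Parikh matrices would therefore imply ${\rm NP}={\rm ZPP}$.

\subsection{Words with few blocks}
{\bf Proof} of part a). We apply the argument of \cite{ES} to one letter at a time. Delete all letters $a_i$ from the word $w$. The original word is recovered by inserting $z_g\geq0$ letters $a_i$ into each gap $g$ of the remaining word, including its two ends.

Exactly $d_i$ entries of $\Psi(w)$ count subwords containing $a_i$, and each of these subwords contains it once. So these entries form a vector $\sum_gz_gv_g$, where the vectors $v_g\in\Z_{\geq0}^{d_i}$ do not depend on $z$. The coordinate of $v_g$ which corresponds to the subword $a_i$ equals $1$. The other entries of $\Psi(w)$ do not depend on $z$.

Among all $z$ giving the same matrix, choose one with the smallest support $S$. For $T\subset S$ the coordinates of $\sum_{g\in T}v_g$ lie in $[0,n^k]$. If $2^{|S|}>(n^k+1)^{d_i}$, two distinct subsets $T,T'$ have equal sums. We may assume that they are disjoint. They have equal cardinality, so both are nonempty. Subtract $\min_{g\in T}z_g$ from $z$ on $T$ and add it on $T'$. This keeps the matrix and shrinks the support, a contradiction. Hence $|S|\leq kd_i\log_2(n+1)$.

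Do this for $i=1,\ldots,k$ in turn. The $i$-th step leaves $|S|$ blocks of $a_i$ and increases the number of blocks of the earlier letters by at most $|S|$. At the end there are at most $2k(d_1+\ldots+d_k)\log_2(n+1)$ blocks. \qed

\subsection{Parikh matrices and divisors}
Let $k=3$. For positive odd integers $p,q,N$ put
$$M(p,q,N)=\begin{pmatrix}1&p&p&(pq-N)/2\\0&1&2&q\\0&0&1&q\\0&0&0&1\end{pmatrix}.$$

\begin{proposition}\label{p3} The matrix $M(p,q,N)$ is a Parikh matrix if and only if $N=xy$ with positive integers $x\leq p$ and $y\leq q$.
\end{proposition}
{\bf Proof}. A word with this matrix contains two letters $a_2$. Let $x$ and $y$ be the numbers of letters $a_1$ and $a_3$ between them. Clearly $x\leq p$ and $y\leq q$. The entry $(1,3)$ shows that the two letters $a_2$ are preceded by $(p-x)/2$ and $(p+x)/2$ letters $a_1$. The entry $(2,4)$ shows that they are followed by $(q+y)/2$ and $(q-y)/2$ letters $a_3$. So the entry $(1,4)$ equals
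$$\frac{(p-x)(q+y)+(p+x)(q-y)}{4}=\frac{pq-xy}{2},$$
and $N=xy$.

Conversely, let $N=xy$ with $x\leq p$ and $y\leq q$. Then $x$ and $y$ are odd. The word $u\,a_2\,a_1^xa_3^y\,a_2\,u$ with $u=a_1^{(p-x)/2}a_3^{(q-y)/2}$ has the required matrix. \qed

The hardness of locating a divisor in an interval is known; in \cite[notes to Chapter 2]{AB} it is attributed to N.~Alon and J.~Kilian. We need the following form, and prove it in Appendix \ref{appB}.

\begin{lemma}\label{l4} There is a zero-error randomized reduction from Subset Sum to the following problem: given positive odd $p,q,N$, decide whether $N=xy$ with positive integers $x\leq p$ and $y\leq q$.
\end{lemma}

{\bf Proof} of parts b) and c) of Theorem \ref{t3}. The list of blocks from part a), with lengths written in binary, is a certificate of polynomial size. It is checked by multiplying the matrices $x_i(t)$. So the problem is in NP.

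For the remaining claims it suffices to take $k=3$, since for larger $k$ we may add an identity block to the matrix. Hardness follows from Proposition \ref{p3} and Lemma \ref{l4}.

For c), consider the matrices $M(2s-1,2s-1,2s+1)$, $s\geq2$. Their entries are integer polynomials in $s$. A Boolean combination as in c) would therefore cut out an eventually periodic set of values $s$. But by Proposition \ref{p3} this matrix fails to be a Parikh matrix exactly when $2s+1$ is prime. Such $s$ form an infinite set of density zero, which is not eventually periodic. \qed

\section*{Appendix}
\appendix
\section{Proof of Lemma \ref{l3}}\label{appA}
We use a doubling of Thue--Morse type. Fix $p$ with $i\leq p\leq j$. Say that words $w(s)$, $|s|\leq L_p$, form a family of type $(l,r,c)$ if they contain only the letters $a_l,\ldots,a_r$ and
$$\Psi(w(s))=g\,u_s,\qquad g=\Psi(w(0)),\qquad u_s=\Id+cs\,e_{l,r+1}.$$
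Note that $u_s$ is central in the group generated by $x_l(1),\ldots,x_r(1)$. The words $a_p^{L_p+s}$ form a family of type $(p,p,1)$.

Let $w(s)$ have type $(l,r,c)$ and let $b$ be a positive integer. Since $u_s$ commutes with $g$, we have
\begin{align*}
\Psi\big(w(s)\,a_{r+1}^b\,w(-s)\big)&=g\,u_s\,x_{r+1}(b)\,u_s^{-1}g
=g\,x_{r+1}(b)\,g\cdot(\Id+bcs\,e_{l,r+2}),\\
\Psi\big(w(-s)\,a_{l-1}^b\,w(s)\big)&=g\,u_s^{-1}x_{l-1}(b)\,u_s\,g
=g\,x_{l-1}(b)\,g\cdot(\Id+bcs\,e_{l-1,r+1}).
\end{align*}
So these words form families of types $(l,r+1,bc)$ and $(l-1,r,bc)$.

Start from $a_p^{L_p+s}$. Extend to the right with $b=1$ up to the letter $a_j$, and then to the left with $b=L_{l-1}$ down to the letter $a_i$. We obtain a family $w_p(s)$ of type $(i,j,L_i\cdots L_{p-1})$. Its words have fewer than $2^k$ blocks and contain at most $2^kL_q$ letters $a_q$.

Expanding $|n|$ in the mixed radix $L_i,\ldots,L_j$, we can write every integer $n$ with $|n|\leq L_i\cdots L_j$ as
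$$n=\sum_{p=i}^js_p\,L_i\cdots L_{p-1},\qquad |s_p|\leq L_p,$$
with all $s_p=0$ when $n=0$. Put $W(n)=w_i(s_i)\cdots w_j(s_j)$. The matrix $e_{i,j+1}$ commutes with the Parikh matrices of all these factors, so $W(n)$ has the required properties. \qed

\section{Proof of Lemma \ref{l4}}\label{appB}
An instance of Subset Sum consists of positive integers $b_1,\ldots,b_r$ with sum $S$, and a target $T$ with $0\leq T\leq S$. Put $b_{r+1}=\ldots=b_{2r}=0$ and $b(I)=\sum_{i\in I}b_i$. The answer is positive exactly when $b(I)=T$ for some $I\subset\{1,\ldots,2r\}$ with $|I|=r$.

Let $E=\max(E_0,16(S+1)^2)$, where $E_0$ is a large absolute integer constant, and let $Q=E^{10}$. Choose primes, not necessarily distinct,
$$\pi_i\in\big(Q+b_iE^9,\ Q+b_iE^9+E^8\big],\qquad i=1,\ldots,2r.$$
By Ingham's theorem \cite{I}, the interval $(x,x+h]$ contains $(1+o(1))h/\log x$ primes when $x^{3/4}\leq h\leq x$. Our intervals lie in $[Q,2Q]$ and have length $Q^{4/5}$. So random sampling, with the primality test of \cite{AKS}, finds the $\pi_i$ in expected polynomial time.

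Put $N=\pi_1\cdots\pi_{2r}$. Write $\pi_i=Q(1+\beta_i/E)$, so that $b_i<\beta_i\leq b_i+1/E$. For a subset $I$ the sum $\sigma=\sum_{i\in I}\beta_i$ lies in $[b(I),b(I)+1/8]$, and
$$1+\frac{\sigma}{E}\leq\prod_{i\in I}\Big(1+\frac{\beta_i}{E}\Big)\leq e^{\sigma/E}
\leq1+\frac{\sigma}{E}+\frac{\sigma^2}{E^2}\leq1+\frac{\sigma+1/16}{E}.$$
Thus the divisors of $N$ are the numbers
$$\prod_{i\in I}\pi_i=Q^{|I|}\Big(1+\frac{\theta_I}{E}\Big),\qquad b(I)\leq\theta_I\leq b(I)+\frac12,$$
and the factor in brackets is less than $2$. Put
$$u=Q^r\Big(1+\frac TE\Big),\qquad v=Q^r\Big(1+\frac{T+1/2}{E}\Big).$$
The divisor corresponding to $I$ lies in $[u,v]$ if and only if $|I|=r$ and $b(I)=T$.

Let $p$ and $q$ be the largest odd integers not exceeding $v$ and $N/u$ respectively. Both are positive, since $N\geq Q^{2r}$ and $u<2Q^r$. As $N$ is odd, a divisor $x$ lies in $[u,v]$ exactly when $x\leq p$ and $N/x\leq q$. \qed

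\section{Three letter example}\label{appC}
Let $k=3$ and write $p,q,r$ for $\bar X_{1,3},\bar X_{2,4},\bar X_{1,4}$. The corner minors of $\bar X$ are $r$, $pq-r$ and $1-p-q+r$. The set $\Omega(1,1,1)$ is given by
$$0\leq p,q\leq1,\qquad \max(0,p+q-1)\leq r\leq pq.$$
Its volume is $\frac14-\frac16=\frac1{12}$, in agreement with Proposition \ref{p1}. Theorem \ref{t2} gives
$$P(\m)\sim\frac{m_1^2m_2^3m_3^2}{12},\qquad P_3(n)\sim\frac{n^9}{181440}.$$

Let us show that a boundary layer is present for arbitrarily large $\mu$. For odd $\mu\geq3$ put
$$X=\begin{pmatrix}1&\mu&\mu^2&(\mu^3-\mu+2)/2\\0&1&2\mu&\mu^2\\0&0&1&\mu\\0&0&0&1\end{pmatrix}.$$
Here $\Delta_1=\Delta_3=X_{1,4}$, $\Delta_{2,2}=\mu^2$ and $\Delta_2=\mu^2-2\mu$. So $X\in U_{>0}$, and all corner minors of $\bar X$ are at least $\mu^{-2}/12$.

Suppose that $X=\Psi(w)$. Let $x_i$ and $y_i$ be the numbers of letters $a_1$ and $a_3$ between the $i$-th and the $(i+1)$-th letter $a_2$, $0<i<2\mu$. Put $\langle i\rangle=\min(i,2\mu-i)$. Modulo $2\mu$ we have
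$$\mu\equiv X_{1,3}\equiv-\sum_i ix_i,\qquad \mu\equiv X_{2,4}\equiv\sum_i iy_i.$$
Hence $\sum_i\langle i\rangle x_i\geq\mu$ and $\sum_i\langle i\rangle y_i\geq\mu$.

The minor $\Delta_2=X_{1,3}X_{2,4}-X_{2,3}X_{1,4}$ is the sum, over all pairs of letters $a_2$, of the product of the numbers of letters $a_1$ and $a_3$ between them. Therefore
$$\Delta_2=\sum_{i,j}\min(i,j)\big(2\mu-\max(i,j)\big)x_iy_j\geq\sum_{i,j}\langle i\rangle\langle j\rangle x_iy_j\geq\mu^2,$$
a contradiction. Thus for $k=3$ the exponent $1/3$ in \rf{S1} cannot be replaced by any number greater than $2$.

\end{document}
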